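\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RCAo}{\mathsf{RCA_0}}
\newcommand{\WKLo}{\mathsf{WKL_0}}
\newcommand{\WKLs}{\mathsf{WKL_0^*}}
\newcommand{\ACAo}{\mathsf{ACA_0}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\BS}[1]{\mathrm{B}\Sigma^0_{#1}}
\newcommand{\IS}[1]{\mathrm{I}\Sigma^0_{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{{\upharpoonright}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{The strength of Ramsey's theorem for\\ triples with two colors allowed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
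We prove that $\RT^3_{3,2}+\WKLo$, a theory strictly stronger than $\RT^2+\WKLo$, is still $\Pi^1_1$-conservative over $\BS3$, and that $\RT^3_{<\infty,2}+\WKLo$ is $\Pi^1_1$-conservative over $\BS4$. For $n\ge4$ the pattern breaks: $\RT^n_{<\infty,\ell}$ can prove all of Peano arithmetic without implying $\ACAo$.
\end{abstract}

\section{Introduction}
How much induction a Ramsey-type theorem proves is a basic question of reverse mathematics. Let $\RT^n_{k,\ell}$ say that every $f:[\N]^n\to k$ takes at most $\ell$ values on the $n$-element subsets of some infinite set. We write $\RT^n_{<\infty,\ell}$ for $\forall k\,\RT^n_{k,\ell}$, and abbreviate $\RT^2_{2,1}$ by $\RT^2_2$ and $\RT^2_{<\infty,1}$ by $\RT^2$. The base theory is $\RCAo$.

For pairs the answer is known. Hirst \cite{Hirst} derived $\BS2$ from $\RT^2_2$. After the partial conservation theorems of \cite{CJS,PY,LPY}, Hwang \cite{Hwang} recently proved that $\RT^2_2$ is $\Pi^1_1$-conservative over $\BS2$. With arbitrarily many colors we have the following; see \cite{IY} for a second proof of the conservation.
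\begin{thm}[Hirst \cite{Hirst}, Slaman/Yokoyama \cite{SY}]\label{thm:SY}
$\RT^2$ proves $\BS3$, and $\RT^2+\WKLo$ has no $\Pi^1_1$-consequences beyond those of $\BS3$.
\end{thm}

What happens beyond pairs? Ramsey's theorem for triples is equivalent to $\ACAo$, but Wang \cite{Wang} found that $\RT^n_{<\infty,\ell}$ is weaker when $\ell$ is large. Cholak and Patey \cite{CP} showed that it admits cone avoidance, and so does not imply $\ACAo$, as soon as $\ell\ge d_{n-1}$. Here $d_0,d_1,\ldots=1,1,2,5,14,\dots$ are the Catalan numbers. The following lower bounds are known.
\begin{thm}[Dorais/Dzhafarov/Hirst/Mileti/Shafer {\cite[Section 5]{DDHMS}}]\label{thm:DDHMS}
$\RT^3_{3,2}$ implies $\RT^2$, and hence $\BS3$.
\end{thm}
\begin{thm}[Miyata/Yokoyama \cite{MY}]\label{thm:MY}
For all $n,\ell\ge1$, $\RT^n_{<\infty,\ell}$ implies $\BS{n+1}$.
\end{thm}
Miyata and Yokoyama ask whether $\RT^n_{<\infty,\ell}$ fails to imply $\IS{n+1}$ whenever $\ell>d_{n-1}$, a question they leave open for all $n\ge3$.

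We show that both lower bounds are exact for triples: the first-order part of $\RT^3_{3,2}$ is $\BS3$, and that of $\RT^3_{<\infty,\ell}$ is $\BS4$ for every $\ell\ge2$. The first result properly extends Theorem~\ref{thm:SY}. Indeed, $\RT^2+\WKLo$ has an $\omega$-model of low$_2$ sets \cite{CJS}, whereas $\RT^3_{3,2}$ has a computable instance without $\Sigma^0_3$ solutions \cite{CGHJ}. The second result answers the question of Miyata and Yokoyama positively for $n=3$. In Section~\ref{sec:large} we show that the answer is negative for every $n\ge4$. We do not decide whether conservation over $\BS{n+1}$ returns for $n\ge4$ when $\ell$ is much larger. Our notation follows \cite{SOSOA,HP}.

\section{The first-order parts of $\RT^3_{3,2}$ and $\RT^3_{<\infty,2}$}
Here is the main result.
\begin{thm}\label{thm:main}
\begin{enumerate}
\item $\RT^3_{3,2}+\WKLo$ is a $\Pi^1_1$-conservative extension of $\BS3$.
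\item $\RT^3_{<\infty,2}+\WKLo$ is a $\Pi^1_1$-conservative extension of $\BS4$.
\end{enumerate}
\end{thm}
By merging colors, $\RT^3_{3,2}$ implies $\RT^3_{k,2}$ for every standard $k$, so part 1 covers all of these. In view of Theorems~\ref{thm:DDHMS} and~\ref{thm:MY}, it is enough to prove the following, which also treats the higher levels.
\begin{thm}\label{thm:cons}
Let $\Gamma$ be $\BS m$ or $\IS m$. If $m\ge3$, then $\RT^3_{3,2}+\WKLo+\Gamma$ is $\Pi^1_1$-conservative over $\Gamma$. If $m\ge4$, then so is $\RT^3_{<\infty,2}+\WKLo+\Gamma$.
\end{thm}
We will keep the double jumps of all our sets inside one model of $\WKLs$, the version of $\WKLo$ with $\IS1$ weakened to $\IS0+\exp$. Recall that $\WKLs$ proves $\BS1$. Such a model is supplied by the next theorem.
\begin{thm}[Simpson/Smith \cite{SS}, Harrington (see \cite{SOSOA}), H\'ajek \cite{Hajek}]\label{thm:ext}
Let $\Gamma$ be $\BS m$ or $\IS m$ with $m\ge1$, and let $(M,\{A\})$ be a countable model of $\IS0+\exp+\Gamma$. Then $(M,\cY)\models\WKLs+\Gamma$ for some $\cY\ni A$.
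\end{thm}
For $C\subseteq M$ we take $C''$ to be the universal $\Sigma^C_2$ set $\{e:\Phi^C_e\text{ is not total}\}$, and $\le_T$ means $\Delta_1$-definability in $M$. If $(M,\cY)\models\WKLs$ and $C,C''\in\cY$, then every $\Sigma^C_{m+2}$ formula is equivalent to a $\Sigma^0_m$ formula over $\cY$. Thus $\BS m$ or $\IS m$ in $\cY$ gives $\BS{m+2}$ or $\IS{m+2}$ relative to $C$. In particular, $\BS3$ always holds relative to $C$. The core of the paper is the following basis theorem.
\begin{thm}\label{thm:basis}
Let $(M,\cY)\models\WKLs$ and $B,B''\in\cY$.
\begin{enumerate}
\item There is $C\ge_TB$ with $C,C''\in\cY$ which computes a path through every infinite $B$-computable binary tree.
\item Let $f:[M]^3\to k$ be $B$-computable. Assume that $k$ is standard or that $(M,\cY)\models\BS2$. Then there is an unbounded set $H\in\cY$ such that $|f([H]^3)|\le2$ and $(B\oplus H)''\in\cY$.
\end{enumerate}
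\end{thm}
Its proof occupies Section~\ref{sec:con}. We first derive the conservation theorem from it.
\begin{proof}[Proof of Theorem~\ref{thm:cons}]
Let $\psi$ be arithmetical and suppose that $\Gamma\nvdash\forall X\,\psi(X)$. Take a countable $(M,\{B\})\models\Gamma+\neg\psi(B)$. Then $(M,\{B''\})$ satisfies the scheme $\Gamma^-$ two levels below $\Gamma$. By Theorem~\ref{thm:ext}, there is $\cY\ni B''$ with $(M,\cY)\models\WKLs+\Gamma^-$. If $m\ge4$, then $\Gamma^-$ implies $\BS2$.

Applying Theorem~\ref{thm:basis} $\omega$ times, we obtain $B=B_0\le_TB_1\le_T\cdots$ with $B_r,B_r''\in\cY$, such that every infinite binary tree and every relevant coloring computable from some $B_r$ has a solution computable from a later one. The relevant colorings are the $3$-colorings of triples if $m=3$, and all colorings of triples with bounded range if $m\ge4$. Since $\Gamma$ holds relative to each $B_r$, the sets computable from some $B_r$ form a model of the required theory in which $\psi(B)$ fails.
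\end{proof}
The case $M=\omega$ is also of interest. Let $\TS^4$ say that every $f:[\N]^4\to\N$ omits a color on some infinite set.
\begin{cor}
If $P$ has PA degree over $\emptyset''$, then every computable instance of $\RT^3_{<\infty,2}$ has a solution $H$ with $H''\le_TP$. In particular, it has a low$_3$ solution. Moreover, $\RT^3_{<\infty,2}+\WKLo$ has an $\omega$-model in which $\TS^4$ fails.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:basis} to a Scott set $\cY$ of $P$-computable sets containing $\emptyset''$. If $P$ is low over $\emptyset''$, the model built above consists of low$_3$ sets, which are $\Delta^0_4$. By \cite{CGHJ}, some computable instance of $\TS^4$ has no $\Sigma^0_4$ solution.
\end{proof}

\section{Construction}\label{sec:con}
We now prove Theorem~\ref{thm:basis}. Fix $M,\cY,B,f$ and $k$ as in its statement. ``Finite'' means $M$-finite throughout.

We pass from $f$ to a limit coloring $g$ of pairs, and build a set $G$ on which $g$ takes two colors $i$ and $j$. Pairs whose points enter $G$ at different stages get color $j$ and converge to an ultrafilter $p$. A $\Sigma^0_2$ statement about $G$ is made true by confining all later pairs to a member of $p$. To make it false, and to know this at a finite stage, we replace $p$ by a simpler copy $q$ and permit pairs close to $q$ from then on. These pairs account for the color $i$.

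Several ingredients come from earlier work. As in \cite{SY}, we decide $\Sigma^0_2$ statements in blocks, run the construction along a cut, and select the colors only at the end. Lemma~\ref{lem:plus} is modeled on the largeness classes of Monin and Patey \cite{MP}, who proved the analogous double jump bound for $\Delta^0_3$ partitions of $\N$. Hwang's theorem also requires blocking under collection alone. We know it only through \cite{Patey}, do not use it, and claim no priority for the part of Lemma~\ref{lem:block} that deals with partitions of points.

We need the formalized low basis theorem in the following form.
\begin{thm}[{\cite[I.3.8]{HP}, \cite{FKWY}; see \cite[Section 2]{IY}}]\label{thm:low}
If $(M,\{A\})\models\BS2$, then there is $L$ with $L'\le_TA'$ and $(M,\{L\})\models\BS2$ whose columns form a model of $\WKLo$ that contains $A$ and is closed under finite joins.
\end{thm}
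(In the cited constructions an index for the join of two columns is computable from their indices. Closure under $M$-finite joins follows by $\Pi^0_1$-induction.)

Apply this to $B$ and to $B'$. We get $L_0$ with columns $\cS_0=\{S_a:a\in M\}$ and $L_1$ with columns $\cS_1=\{R_a:a\in M\}$, such that
\[
B\in\cS_0\subseteq\cS_1\subseteq\cY,\qquad L_0'\in\cS_1,\qquad L_1'\in\cY.
\]
Then $L_0''\in\cY$, so $C=L_0$ proves part 1 of Theorem~\ref{thm:basis}. For part 2 we use the following facts freely, with $e=0,1$.
\begin{itemize}
\item $L_e'$ uniformly decides the $\Sigma^0_1$ and $\Pi^0_1$ statements about members of $\cS_e$. In particular, it finds an index for a member of $\cS_e$ given by an algorithm.
\item Finitely many uniformly given members of $\cS_e$ have indices below a common bound, by $\BS2$ relative to $L_e$.
\item Bounded sets in $\cY$ are finite. Hence, if a class which is $\Pi^0_1$ in a member of $\cS_e$ has an element in $\cY$, then its tree is infinite and it has an element in $\cS_e$.
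\end{itemize}

Identify unordered pairs with numbers by a computable bijection, so that each set is also a graph. For a binary sequence $q$ of length at least $b$, put
\[
q[b]=\{x:\forall a<b\,(x\in S_a\leftrightarrow q(a)=1)\}.
\]
For each $b$, one of these $2^b$ sets is unbounded by $\BS2$. The sequences $u$ for which every $u[b]$ is unbounded form a $\Pi^0_1$ class relative to $L_0'$, so we may fix such a $u\in\cS_1$. We write $S\in u$ if $u[b]\subseteq S$ for some $b$. This is a nonprincipal ultrafilter on $\cS_0$, and it contains exactly one class of each finite coloring in $\cS_0$. Define $g\in\cS_1$ by
\[
g(x,y)=i\iff\{z>y:f(x,y,z)=i\}\in u\qquad(x<y).
\]

\begin{defi}[largeness]
A \emph{label} is a member of $\cS_1$, read as a binary sequence and given with an index. (Different indices give different labels. We fix an index for $u$.) A \emph{ground family} is a family of finite sets which is $\Sigma^0_1$ in a member of $\cS_0$. Let $Q$ be a finite set of binary sequences.
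\begin{enumerate}
\item A finite set $D$ is \emph{$(Q,b)$-near} if $D\subseteq u[b]$ and $[D]^2\subseteq\bigcup_{q\in Q}q[b]$.
\item A ground family is \emph{$Q$-large} if it has a $(Q,b)$-near member for every $b$.
\end{enumerate}
\end{defi}
The existence of a $(Q,b)$-near member is decided by $L_0'$ from the first $b$ bits of $u$ and of the members of $Q$. So largeness is a $\Pi^0_1$ property of $Q$ relative to $L_0'\oplus u$.

The first lemma extends all labels from $\cS_0$ to $\cS_1$ simultaneously, preserving largeness. For a sequence denoted $q^+$, we define $q^+[b]$ like $q[b]$, but with $R_a$ in place of $S_a$.
\begin{lem}\label{lem:plus}
There is an assignment $q\mapsto q^+$ of binary sequences to labels, coded by a set in $\cY$, with the following property. If $Q$ is a finite set of labels and $\cW$ is a $Q$-large ground family, then for every $b$ there is $D\in\cW$ with
\[
D\subseteq u^+[b]\quad\text{and}\quad[D]^2\subseteq\bigcup_{q\in Q}q^+[b].
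\]
\end{lem}
\begin{proof}
Let $b$ exceed the index of $u$. A \emph{$b$-table} $\gamma$ assigns a string $\gamma_q\in2^b$ to each label $q$ of index below $b$. Given sets $\bar Y=\langle Y_a:a<b\rangle$, let
\[
\bar Y(\gamma_q)=\{x:\forall a<b\,(x\in Y_a\leftrightarrow\gamma_q(a)=1)\}.
\]
Say that $D$ \emph{fits} $(\gamma,Q,\bar Y)$ if $D\subseteq\bar Y(\gamma_u)$ and $[D]^2\subseteq\bigcup_{q\in Q}\bar Y(\gamma_q)$. Call $\gamma$ \emph{good} if, whenever $\cW$ and the labels in $Q$ have indices below $b$ and $\cW$ is $Q$-large, some member of $\cW$ fits $(\gamma,Q,\langle R_a:a<b\rangle)$. Goodness is decided by $L_1'$ and is inherited by restrictions. By $\WKLs$ in $\cY$, it suffices to find a good $b$-table for each $b$.

Suppose there is none. For each $b$-table $\gamma$, let $(Q_\gamma,\cW_\gamma)$ be the least counterexample to its goodness. Consider the class of all $\bar Y$ such that, for every $\gamma$, no member of $\cW_\gamma$ fits $(\gamma,Q_\gamma,\bar Y)$. This class is $\Pi^0_1$ in a member of $\cS_0$ and contains $\langle R_a:a<b\rangle$. Hence it contains some $\bar Y\in\cS_0$.

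Choose $b'$ so that each $Y_a$ has an index below $b'$. Then each $q[b']$ is included in $Y_a$ or disjoint from it. Define a table by $\gamma_q(a)=1\leftrightarrow q[b']\subseteq Y_a$, so that $q[b']\subseteq\bar Y(\gamma_q)$. Being $Q_\gamma$-large, $\cW_\gamma$ has a $(Q_\gamma,b')$-near member. That member fits $(\gamma,Q_\gamma,\bar Y)$, a contradiction.
\end{proof}

For $S\in u$, the family $\{\{x\}:x\in S\}$ is $\emptyset$-large, so every $u^+[b]$ meets $S$. Thus $u^+$ determines an ultrafilter on $\cS_1$ which extends $u$. It is closed under finite intersections by $\BS1$ in $\cY$. For a finite coloring $c\in\cS_1$, let $u^+(c)$ be the unique color whose class is in $u^+$. We define three more objects, all in $\cY$.
\begin{itemize}
\item Fix $b$ so that all the classes of $g$ occur among the $R_a$ with $a<b$. The \emph{color} of a label $q$ is the least $i<k$ with $q^+[b]\subseteq g^{-1}(i)$.
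\item $\hat g(x)$ is the unique $j<k$ with $\{y>x:g(x,y)=j\}\in u^+$.
\item For each $b$, color $x$ by the unique $\sigma\in2^b$ such that $\{y>x:\{x,y\}\in\sigma[b]\}\in u$. This coloring is in $\cS_1$. Let $p\res b$ be its color under $u^+$. These strings cohere and define a sequence $p$.
\end{itemize}
Put $N_b(x)=\{y>x:\{x,y\}\in p[b]\}$. By the definition of $p$,
\begin{equation}\label{eq:p}
\{x:N_b(x)\in u\}\in u^+\quad\text{for every }b.
\end{equation}

\begin{defi}[condition]
A \emph{side} is a pair $s=(i,j)\in k\times k$. A \emph{condition} is a tuple $(b,X,\langle F_s,Q_s\rangle_{s\in k\times k})$ such that
\begin{enumerate}
\item $X\in\cS_1$ is given by an index, $X\in u^+$, $X\subseteq u[b]\setminus[0,b)$, and $N_b(x)\in u$ for all $x\in X$;
\item for each side $s=(i,j)$, $F_s\subseteq[0,b)$ is finite and $Q_s$ is a finite set of labels of color $i$.
\end{enumerate}
For $s=(i,j)$, an \emph{$s$-stem} of this condition is a nonempty finite $E\subseteq X$ which is $(Q_s\cup\{p\},b)$-near and satisfies $g([E]^2)\subseteq\{i,j\}$.
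\end{defi}
Only $p\res b$ matters here, so the set of $s$-stems belongs to $\cS_1$.

A finite set $F$ \emph{refutes} $(e,x)$ if $\Phi_e^{F\oplus B}(x)$ halts in fewer than $\max F$ steps, with all queries to $F$ below $\max F$. This is preserved by end extensions of $F$. A \emph{list} is a finite partial function $\xi$, and $F$ refutes $\xi$ if it refutes $(e,\xi(e))$ for some $e\in\dom\xi$. We will use the ground families
\[
\cW(F,\xi)=\{D:\text{$D$ lies above $F$, and $F\cup D$ refutes $\xi$}\}.
\]

\begin{defi}[capping]
Fix a condition as above. Let $Y\subseteq X$, let $Q$ be a finite set of binary sequences, and let $v$ be an integer. We say that $(Y,Q)$ \emph{caps $s$ at $v$} if $\cW(F_s\cup E,\xi)$ is $Q$-large for every $s$-stem $E\subseteq Y$ and every list $\xi$ with $\dom\xi\subseteq[0,b)$ and $|\dom\xi|>v$.
\end{defi}
Informally, at most $v$ of the first $b$ functionals can then be kept partial on side $s$. Capping is a $\Pi^0_1$ property of $(Y,Q)$ relative to a member of $\cS_1$, and it is preserved when $Y$ shrinks. It holds vacuously for $v=b$. It fails if $v<0$ and $Y\ne\emptyset$, since singletons are stems and $\cW(F,\emptyset)$ is empty.

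The next lemma finds a side on which a cap is attained. We lower the caps along a tree whose size is bounded in advance. This is why no induction beyond that of $\WKLs$ is needed in $\cY$.
\begin{lem}\label{lem:block}
For every condition $(b,X,\langle F_s,Q_s\rangle_s)$ there are a side $s=(i,j)$, a set $Y\subseteq X$ in $\cS_1$ with $Y\in u^+$, a finite set $Q\supseteq Q_s$ of labels of color $i$, an $s$-stem $E\subseteq Y$, a list $\xi$ with $\dom\xi\subseteq[0,b)$, and a number $b'$ such that
\begin{enumerate}
\item[(a)] every label in $Q\setminus Q_s$ extends $p\res b$, and $\hat g(x)=j$ for all $x\in E$;
\item[(b)] $(Y,Q)$ caps $s$ at $|\dom\xi|$;
\item[(c)] $\cW(F_s\cup E,\xi)$ has no $(Q\cup\{p\},b')$-near member.
\end{enumerate}
\end{lem}
\begin{proof}
Consider sets $T$ of sequences of sides of length at most $k^2b$ that are closed under initial segments. A \emph{decoration} of $T$ assigns to each $\sigma\in T$ a coloring $c_\sigma:M\to k$ and a binary sequence $q_\sigma$ extending $p\res b$. If all proper initial segments of a sequence $\sigma$ lie in $T$, put
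\begin{align*}
X_\sigma&=X\cap\bigcap\{c_\tau^{-1}(j):\tau^\frown(i,j)\preceq\sigma\},\\
Q_\sigma(s)&=Q_s\cup\{q_\tau:\tau^\frown s\preceq\sigma\},\\
v_\sigma(s)&=b-(\text{the number of occurrences of $s$ in $\sigma$}).
\end{align*}
The decoration is \emph{good} if $(X_{\sigma^\frown s},Q_{\sigma^\frown s}(s))$ caps $s$ at $v_{\sigma^\frown s}(s)$ for all $\sigma\in T$ and all sides $s$.

The good decorations of $T$ form a $\Pi^0_1$ class relative to a member of $\cS_1$, uniformly in $T$. So $L_1'$ decides whether there is one. There are finitely many $T$, and $T=\emptyset$ has a good decoration. Choose a $T$ of maximal size that has one, and fix a good decoration in $\cS_1$. Give each $q_\sigma$ its least index, so that it is a label.

Start from the empty sequence. As long as the current sequence $\sigma$ is in $T$, append the side
\[
(\text{the color of }q_\sigma,\ u^+(c_\sigma)).
\]
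This rule is a function in $\cY$ on the finite set $T$, so the walk is finite and ends at some $\sigma\notin T$. We have $X_\sigma\in u^+$, and for $s=(i,j)$ all labels in $Q_\sigma(s)$ have color $i$. Moreover,
\begin{equation}\label{eq:cap}
(X_\sigma,Q_\sigma(s))\text{ caps $s$ at }v_\sigma(s)\quad\text{for every side }s.
\end{equation}
Indeed, this is vacuous if $s$ does not occur in $\sigma$. Otherwise it held just after the last occurrence of $s$, and since then only the first component has changed, by shrinking. As $X_\sigma\ne\emptyset$, all $v_\sigma(s)$ are nonnegative, so $\sigma$ has length at most $k^2b$.

Now extend the decoration to $T\cup\{\sigma\}$ by $c_\sigma=\hat g$ and $q_\sigma=p$. The result belongs to $\cY$. If it were good, then $T\cup\{\sigma\}$ would have a good decoration in $\cS_1$, against the maximality of $T$. Hence there is a side $s=(i,j)$ such that
\[
(X_\sigma\cap\hat g^{-1}(j),\ Q_\sigma(s)\cup\{p\})\text{ does not cap $s$ at }v_\sigma(s)-1.
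\]
Put $Y=X_\sigma$ and $Q=Q_\sigma(s)$. This failure provides $E$, $\xi$ and $b'$ satisfying (a) and (c), with $|\dom\xi|\ge v_\sigma(s)$. Then (b) follows from \eqref{eq:cap}.
\end{proof}

Given a condition, take the least data as in Lemma~\ref{lem:block}. All the requirements on these data are decidable in $\cY$. The \emph{successor} of the condition is defined as follows. Replace $F_s$ by $F_s\cup E$ and $Q_s$ by $Q$, leaving the other sides unchanged. Let $b^*$ be the least number exceeding $b$, $b'$, $\max E$ and the code of the given condition. Let $X^*$ be the set of all $z\in Y\cap u[b^*]$ with $z\ge b^*$ such that
\begin{itemize}
\item $N_{b^*}(z)\in u$;
\item $z\in N_b(x)$ and $g(x,z)=j$ for all $x\in E$;
\item $f(x,y,z)=g(x,y)$ for all $x<y<b^*$.
\end{itemize}
Then $X^*\in\cS_1$. It is a finite intersection of members of $u^+$, by \eqref{eq:p}, the inclusion $E\subseteq X$, clause (a), and the definition of $g$. So replacing $(b,X)$ by $(b^*,X^*)$ gives a condition, and the successor operation is a function in $\cY$.

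Start with $b=0$, $X=M$ and all $F_s,Q_s$ empty, and iterate this operation. Let $J$ be the set of $t$ for which the iteration up to stage $t$ is coded in $M$. It is closed under successor, but may be a proper cut. For $t\in J$, write $b_t,X_t$ for the components of the $t$-th condition, and $s_t,Y_t,E_t,\xi_t$ for the data chosen to extend it.
\begin{lem}\label{lem:side}
There is a side $s$ such that $\{b_t:t\in J,\ s_t=s\}$ is unbounded in $M$.
\end{lem}
\begin{proof}
Suppose that all $b_t$ lie below $a$. Then so do all $t\in J$ and the codes of all our conditions. By exponentiation the codes of the partial iterations are bounded, so $J$ is a bounded set in $\cY$. It then has a maximum, which is impossible.

Thus the map sending $a$ to $s_t$, for the first $t$ with $b_t>a$, is a total function in $\cY$ with at most $k^2$ values. Since $k$ is standard or $\BS2$ holds in $\cY$, it takes some value unboundedly often.
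\end{proof}

Fix such a side $s=(i,j)$. From now on $F_t$ and $Q_t$ denote the components on side $s$ of the $t$-th condition. Put $G=\bigcup_{t\in J}F_t$. Then $G$ is unbounded, and $G\in\cY$ because $G\cap[0,b_t)=F_t$.
\begin{lem}\label{lem:stems}
For $r\in J$, every nonempty finite subset of $G\setminus[0,b_r)$ is an $s$-stem of the $r$-th condition.
\end{lem}
\begin{proof}
The set $G\setminus[0,b_r)$ is the union of the $E_t$ with $t\ge r$ and $s_t=s$, so it is included in $X_r$. Each label in $Q_t\setminus Q_r$ extends $p\res b_r$. Hence a pair inside one $E_t$ lies in $q[b_r]$ for some $q\in Q_r\cup\{p\}$, and it has $g$-color $i$ or $j$. If $x\in E_t$ and $y$ is added at a later stage, then $y\in X_{t+1}$. So $\{x,y\}\in p[b_t]\subseteq p[b_r]$ and $g(x,y)=j$.
\end{proof}

\begin{lem}\label{lem:decide}
Let $s_r=s$ and $e<b_r$. Then $\Phi_e^{G\oplus B}$ is not total if and only if $e\in\dom\xi_r$.
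\end{lem}
\begin{proof}
By Lemma~\ref{lem:stems}, every finite subset of $G\setminus[0,b_{r+1})$ is $(Q_{r+1}\cup\{p\},b_{r+1})$-near. By (c), none of these sets is in $\cW(F_{r+1},\xi_r)$. So no initial segment of $G$ refutes $\xi_r$, and $\Phi_e^{G\oplus B}(\xi_r(e))$ diverges for all $e\in\dom\xi_r$. This proves one direction, for all stages $r$ with $s_r=s$.

For the converse, suppose that $e\notin\dom\xi_r$ and that $\Phi_e^{G\oplus B}(x)$ diverges. Put $\xi=\xi_r\cup\{(e,x)\}$, so that no initial segment of $G$ refutes $\xi$. Let $e'$ be an index such that $\Phi_{e'}^{Z\oplus B}(y)$ halts exactly when $Z\cap[0,y]$ does not refute $\xi$. Then $\Phi_{e'}^{G\oplus B}$ is total. Choose $t>r$ with $s_t=s$ and $b_t>e'$. By the first direction, $e'\notin\dom\xi_t$. We will contradict the cap at stage $t$.

Write $F=F_{t+1}$. By Lemma~\ref{lem:stems}, $F\setminus F_r$ is an $s$-stem of the $r$-th condition, and it is included in $Y_r$. By (b) at stage $r$, the family $\cW(F,\xi)$ is $Q_{r+1}$-large. Its $(Q_{r+1},b_{t+1})$-near members also form a $Q_{r+1}$-large ground family. Apply Lemma~\ref{lem:plus} to this subfamily. Since $X_{t+1}\in u^+$ and all labels in $Q_{r+1}$ have color $i$, we obtain $D\in\cW(F,\xi)$ such that
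\[
D\text{ is $(Q_{r+1},b_{t+1})$-near},\qquad D\subseteq X_{t+1},\qquad g([D]^2)\subseteq\{i\}.
\]
We have $Q_{r+1}\subseteq Q_t$, and the pairs between $E_t$ and $D$ lie in $p[b_t]$ and have color $j$. Therefore $E_t\cup D$ is an $s$-stem of the $t$-th condition, and it is included in $Y_t$.

Put $y=\max(F\cup D)$ and $\xi'=\xi_t\cup\{(e',y)\}$. By (b) at stage $t$, the family $\cW(F\cup D,\xi')$ is $Q_{t+1}$-large. Since $D\subseteq X_{t+1}$, there is $b\ge b_{t+1}$ with $u[b]\subseteq N_{b_{t+1}}(z)$ for all $z\in D$. Take a $(Q_{t+1},b)$-near set $D'\in\cW(F\cup D,\xi')$. Then $D\cup D'$ is $(Q_{t+1}\cup\{p\},b_{t+1})$-near.

Now $F\cup D\cup D'$ refutes $\xi'$. It does not refute $(e',y)$, because $F\cup D$ refutes $\xi$ and so $\Phi_{e'}$ diverges on $y$ with this oracle. Hence it refutes $\xi_t$, that is, $D\cup D'\in\cW(F,\xi_t)$. This contradicts (c) at stage $t$.
\end{proof}

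\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Only part 2 remains. By Lemmas~\ref{lem:side} and~\ref{lem:decide}, we can decide whether $e\in(G\oplus B)''$ by searching for a stage $r$ with $s_r=s$ and $b_r>e$. So $(G\oplus B)''\in\cY$, and in particular $\IS1$ holds relative to $G\oplus B$.

Lemma~\ref{lem:stems} with $r=0$ gives $g([G]^2)\subseteq\{i,j\}$. By the definition of $X^*$, for each $a$ all sufficiently large $z\in G$ satisfy $f(x,y,z)=g(x,y)$ for all $x<y<a$. We may therefore enumerate a set $H\subseteq G$ in increasing order by primitive recursion in $G\oplus B$: the next element is the least larger $z\in G$ such that $f(x,y,z)\in\{i,j\}$ for all $x<y$ chosen so far. Then $H$ is unbounded and $f([H]^3)\subseteq\{i,j\}$. Since $H\le_TG\oplus B$, both $H$ and $(B\oplus H)''$ belong to $\cY$.
\end{proof}

\section{Larger exponents}\label{sec:large}
For $n\le3$ we now know that the first-order part of $\RT^n_{<\infty,\ell}$ is $\BS{n+1}$ whenever $\ell\ge d_{n-1}$. This is false for every $n\ge4$. Define
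\[
a_1=1,\qquad a_{m+1}=\sum_{r=1}^m a_r\sum_{\substack{j_1+\dots+j_r=m\\ j_1,\dots,j_r\ge1}}a_{j_1}\cdots a_{j_r}.
\]
The sequence begins $1,1,2,6,23,104$. The numbers $d_{n-1}$ satisfy the same recursion without the factor $a_r$. Looking at the term $r=m$, we get $a_{m+1}\ge d_m+a_m-1$. Thus $a_n>d_{n-1}+1$ for $n\ge5$.

\begin{thm}\label{thm:PA}
Suppose that $1\le\ell<a_n$, or that $(n,\ell)=(4,6)$. Then $\RT^n_{<\infty,\ell}$ proves $\IS m$ for every $m$, and so its first-order part is Peano arithmetic. In particular, this holds for all $n\ge4$ and $\ell\le d_{n-1}+1$.
\end{thm}
The proof classifies tuples by the blocks of a modulus function, as in \cite{CP}. The additional colors come from repeating this classification relative to the jump.
\begin{proof}
Since $\ACAo$ proves $\RT^n_{<\infty,\ell}$ and is conservative over Peano arithmetic, only the induction has to be shown. Let $(M,\mathcal X)\models\RCAo+\RT^n_{<\infty,\ell}$, and let $\mathcal X_d$ be the family of its $\Delta^0_{d+1}$-definable sets. By Theorem~\ref{thm:MY}, $(M,\mathcal X_d)\models\RCAo$ for $d<n$. If one of these families is closed under the jump, then it satisfies $\ACAo$ and includes $\mathcal X$, and we are done. Assume that none is.

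Call a coloring in $\mathcal X_d$ \emph{full} if it takes all of its colors on every unbounded set in $\mathcal X_d$. We show by induction on $m$ that, whenever $d+m\le n$, the family $\mathcal X_d$ contains a full coloring of $m$-tuples with $a_m$ colors. For $d=0$ and $m=n$, this contradicts $\RT^n_{<\infty,\ell}$ when $\ell<a_n$.

The case $m=1$ is trivial. Let $d+m+1\le n$. For $1\le r\le m$, take full colorings $f_r\in\mathcal X_d$ and $h_r\in\mathcal X_{d+1}$ of $r$-tuples with $a_r$ colors. Choose $Z\in\mathcal X_d$ with $Z'\notin\mathcal X_d$. Let $\mu(x)$ be the least stage greater than $x$ by which $Z'\cap[0,x]$ has been enumerated. Put $t_0=0$ and $t_{i+1}=\mu(t_i)$, and call $[t_i,t_{i+1})$ the $i$-th \emph{block}. This sequence belongs to $\mathcal X_{d+1}$. We observe the following.
\begin{itemize}
\item[$(*)$] If $D_0<D_1<\cdots$ is an $M$-indexed sequence in $\mathcal X_d$ of nonempty finite sets, then unboundedly many $D_v$ lie within a single block.
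\end{itemize}
Otherwise, for large $v$, both $D_v$ and $D_{v+1}$ cross a block boundary. Then $\mu(x)\le\max D_{v+1}$ for all $x\le\min D_v$, which gives $Z'\in\mathcal X_d$.

Suppose that an $m$-tuple $\bar x$ meets the blocks numbered $i_1<\dots<i_r$, in subtuples $\bar x_1,\dots,\bar x_r$ of sizes $j_1,\dots,j_r$. Put
\[
g(\bar x)=\bigl(j_1,\dots,j_r;\ h_r(i_1,\dots,i_r);\ f_{j_1}(\bar x_1),\dots,f_{j_r}(\bar x_r)\bigr).
\]
This coloring is in $\mathcal X_{d+1}$ and has $a_{m+1}$ possible values. By the limit lemma, there is a coloring $f_{m+1}\in\mathcal X_d$ with the same possible values such that $g(\bar x)=\lim_zf_{m+1}(\bar x,z)$.

Let $H\in\mathcal X_d$ be unbounded. By fullness, we can cut $H$ into finite sets $D_0<D_1<\cdots$, on each of which every $f_r$ with $r\le m$ takes all of its colors. The set of $i$ such that the $i$-th block includes some $D_v$ belongs to $\mathcal X_{d+1}$, and it is unbounded by $(*)$. So each $h_r$ takes all of its colors on this set. It follows that $g$ takes all $a_{m+1}$ values on $H$, and hence so does $f_{m+1}$. This completes the induction.

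For $n=4$ we gain a seventh color in the last step, where $d=0$ and $m=3$. As $\mathcal X_1$ is not closed under the jump, we may choose $Z$ so that also $Z''\notin\mathcal X_1$. Let $\lambda(x,y)$ be the largest running time of a computation $\Phi^Z_e(y')$, where $y'\le y$ and $e\le x$ is such that $\Phi_e^Z$ halts on all of $[0,y]$. (Put $\lambda(x,y)=0$ if there is no such $e$.) Then $\lambda\in\mathcal X_1$. For fixed $x$, by $\IS2$, the function $\lambda(x,\cdot)$ eventually agrees with a $Z$-computable function.

The triples $x<y<z$ with $(j_1,j_2)=(1,2)$ form one color of $g$. Split this color according to whether $z\le\lambda(x,y)$. Let $H\in\mathcal X_0$ be unbounded. For every $x\in H$, there are pairs $y<z$ in $H$ with $y$ arbitrarily large and $z>\lambda(x,y)$. For some $x\in H$, there are also such pairs with $z\le\lambda(x,y)$. Otherwise, the function sending $y$ to the second element of $H$ above $y$ would dominate the running time of every total $\Phi^Z_e$, and $Z''$ would be $\Delta^{H\oplus Z}_2$. In either case $\mathcal X_0$ contains an increasing sequence of such pairs, so by $(*)$ one of them lies in a single block above that of $x$. Both new colors therefore occur on $H$, and we obtain a full coloring of $4$-tuples with seven colors.
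\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:PA}, together with the known results for $n\le2$, determine the first-order part of $\RT^n_{<\infty,\ell}$ for all $\ell$ when $n\le3$, and for $\ell<a_n$ in general. It remains open whether, for each $n\ge4$, some $\ell$ makes $\RT^n_{<\infty,\ell}$ a $\Pi^1_1$-conservative extension of $\BS{n+1}$.

\begin{thebibliography}{99}
\bibitem{CGHJ} P.~Cholak, M.~Giusto, J.~Hirst and C.~Jockusch, Free sets and reverse mathematics, in \emph{Reverse Mathematics 2001}, Lect. Notes Log. 21, 2005, 104--119.
\bibitem{CJS} P.~Cholak, C.~Jockusch and T.~Slaman, On the strength of Ramsey's theorem for pairs, \emph{J. Symb. Log.} 66 (2001), 1--55.
\bibitem{CP} P.~Cholak and L.~Patey, Thin set theorems and cone avoidance, \emph{Trans. Amer. Math. Soc.} 373 (2020), 2743--2773.
\bibitem{DDHMS} F.~Dorais, D.~Dzhafarov, J.~Hirst, J.~Mileti and P.~Shafer, On uniform relationships between combinatorial problems, \emph{Trans. Amer. Math. Soc.} 368 (2016), 1321--1359.
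\bibitem{FKWY} M.~Fiori-Carones, L.~Ko{\l}odziejczyk, T.~L.~Wong and K.~Yokoyama, An isomorphism theorem for models of Weak K\"onig's Lemma without primitive recursion, arXiv:2112.10876.
\bibitem{Hajek} P.~H\'ajek, Interpretability and fragments of arithmetic, in \emph{Arithmetic, Proof Theory, and Computational Complexity}, Oxford Univ. Press, 1993, 185--196.
\bibitem{HP} P.~H\'ajek and P.~Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.
\bibitem{Hirst} J.~Hirst, \emph{Combinatorics in Subsystems of Second Order Arithmetic}, PhD thesis, Pennsylvania State University, 1987.
\bibitem{Hwang} Hwang, proof of the $\Pi^1_1$-conservativity of $\RT^2_2$ over $\RCAo+\BS2$, 2026, as cited in \cite{Patey}.
\bibitem{IY} H.~Ikari and K.~Yokoyama, Low-like basis theorems for Ramsey's theorem for pairs in first-order arithmetic, arXiv:2601.07569.
\bibitem{LPY} Q.~Le~Hou\'erou, L.~Levy~Patey and K.~Yokoyama, $\Pi^0_4$ conservation of Ramsey's theorem for pairs, \emph{J. Lond. Math. Soc.} 113 (2026), e70419; corrected version arXiv:2404.18974.
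\bibitem{MY} Y.~Miyata and K.~Yokoyama, Thin set theorem for arbitrarily many colors implies bounding, arXiv:2608.25339.
\bibitem{MP} B.~Monin and L.~Patey, Pigeons do not jump high, \emph{Adv. Math.} 352 (2019), 1066--1095.
\bibitem{Patey} L.~Patey, The first-order part of the Ordered Variable Word theorem, arXiv:2610.27643.
\bibitem{PY} L.~Patey and K.~Yokoyama, The proof-theoretic strength of Ramsey's theorem for pairs and two colors, \emph{Adv. Math.} 330 (2018), 1034--1070.
\bibitem{SOSOA} S.~Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge Univ. Press, 2009.
\bibitem{SS} S.~Simpson and R.~Smith, Factorization of polynomials and $\Sigma^0_1$ induction, \emph{Ann. Pure Appl. Logic} 31 (1986), 289--306.
\bibitem{SY} T.~Slaman and K.~Yokoyama, The strength of Ramsey's theorem for pairs and arbitrarily many colors, \emph{J. Symb. Log.} 83 (2018), 1610--1617.
\bibitem{Wang} W.~Wang, Some logically weak Ramseyan theorems, \emph{Adv. Math.} 261 (2014), 1--25.
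\end{thebibliography}

\end{document}
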